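\documentclass[a4paper,11pt]{amsart}
\usepackage[centering,total={15cm,24cm}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,stmaryrd}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{con}[prop]{Construction}
\newtheorem{expl}[prop]{Example}
\newtheorem*{defiintro}{Definition}
\theoremstyle{remark}
\newtheorem*{remintro}{Remark}
\numberwithin{equation}{section}
\numberwithin{figure}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\mout}{m_{\textup{out}}}
\newcommand{\ev}{\textup{ev}}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\ord}{ord}
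\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Theta functions and naive curve counts]{Theta functions and $2$-marked log Gromov-Witten invariants via naive curve counts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a del Pezzo surface with a smooth very ample anticanonical divisor $D$. Gr\"afnitz proved that the theta functions of $(X,D)$, defined by broken lines, are generating series of $2$-marked log Gromov-Witten invariants. We give a short proof that uses no tropical curves, no degeneration formula, no punctured invariants and no mirror theorem. Both sides are determined by the constant terms of the powers of one Laurent polynomial. On the Gromov-Witten side we show this by counting maps $\PP^1\to X$ with prescribed preimage of $D$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The mirror of a log Calabi-Yau pair carries canonical functions, called theta functions, which are sums over broken lines in a wall structure \cite{GHK}\cite{GHS}. For a del Pezzo surface with a smooth anticanonical divisor the first of them is the proper Landau-Ginzburg potential of \cite{CPS}. Their enumerative meaning in this case was found by Gr\"afnitz \cite{Gra2}. His proof, which builds on \cite{Gra1}, resolves a toric degeneration of the pair, applies the logarithmic decomposition and gluing formulas, evaluates the vertex contributions by \cite{GPS}, and matches the resulting tropical curves with broken lines. We give a proof that needs none of these steps.

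Throughout, $X$ is a smooth complex projective surface and $D$ is a smooth very ample anticanonical divisor, hence a curve of genus one. Degrees of curves are taken with respect to $D$.

\begin{defiintro}
For $p,q\geq1$ let $\mathscr{M}_{p,q}$ be the moduli stack \cite{GS} of genus $0$ basic stable log maps to $(X,D)$, of any class of degree $p+q$, with two marked points whose contact orders are $p$ and $q$. With $\ev:\mathscr{M}_{p,q}\to D$ the evaluation at the first point, put
\[ N_{p,q}=\int_{\llbracket\mathscr{M}_{p,q}\rrbracket}\ev^*[\textup{pt}]. \]
For $p\leq0$ put $N_{p,q}=0$.
\end{defiintro}

Let $B$ be the dual intersection complex of the toric degeneration of $(X,D)$, let $\sigma_0$ be its bounded maximal cell and $\mout$ its unbounded direction. The theta function $\vartheta_q(P)$ is a sum over the broken lines with asymptotic exponent $q\mout$ that end at a general point $P\in B$, see \S\ref{S:walls}. Put $x=z^{(-\mout,-1)}$ and $t=z^{(0,1)}$.

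\begin{thmintro}[\cite{Gra2}, Theorem 1]
\label{thm:main}
For $P$ infinitely far from $\sigma_0$,
\[ \vartheta_q(P)=x^{-q}+\sum_{p\geq1}pN_{p,q}\,t^{p+q}x^p. \]
That is, for each $k$ this holds modulo $t^{k+1}$ at all general $P$ outside a bounded set.
\end{thmintro}

The idea is to characterize both sides by two properties. First, each side spans a ring as $q$ varies. Second, the powers of its member with $q=1$ have the same constant terms as the powers of $tW$, where $W$ is a Laurent polynomial read off from $\sigma_0$. For theta functions these properties are easy. For the $N_{p,q}$ we count the maps $f:\PP^1\to X$ for which the divisor $f^*D$ and the leading term at $\infty$ are prescribed. When the leading term tends to zero or to infinity, $f$ breaks into a comb whose teeth are counted by the $N_{p,q}$. Comparing the two limits gives the first property. The second follows by specializing $X$ to a toric surface, where the maps can be written down.

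The same argument gives the structure constants.

\begin{thmintro}[\cite{Gra2}, Theorem 2]
\label{thm:main2}
For $p,q\geq1$,
\[ \vartheta_p\vartheta_q=\vartheta_{p+q}+\sum_{r=0}^{\max\{p,q\}-1}\bigl((p-r)N_{p-r,q}+(q-r)N_{q-r,p}\bigr)t^{p+q-r}\vartheta_r. \]
The resulting relations determine all $N_{p,q}$ from the numbers $N_{1,q}$.
\end{thmintro}

We quote only general results: the fact that theta functions span a ring (Proposition \ref{prop:GHS}, which \cite{Gra2} quotes as well), the construction and deformation invariance of log Gromov-Witten invariants, stable reduction, and the deformation theory of morphisms. We do not treat the higher genus extension in \cite{Gra2}, \S6.

\begin{remintro}
The two properties have appeared before. For theta functions, the statement on constant terms is in the introduction of \cite{GRZ} and in \cite{BGL}. The relations among the $N_{p,q}$ were derived by Wang \cite{Wan} from punctured invariants and by You \cite{You} from the WDVV equation with negative contact orders. You \cite{You}, by a relative mirror theorem, and Johnston \cite{Joh}, by intrinsic mirror symmetry and degeneration, showed that the quantum period of $X$ determines the $N_{p,q}$. Together with the computation of quantum periods by the mirror theorem \cite{CCGK}, these works offer another route to Theorem \ref{thm:main}, and our overall strategy is implicit in them. Our contribution is the direct proof of both properties in \S\ref{S:counts}, which uses none of these results.
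\end{remintro}

\begin{remintro}
Several techniques are borrowed. Counts of maps with fixed domain, and the use of generic smoothness to show that such maps are free, are due to Keel and Yu \cite{KY}. They were related to quantum periods in \cite{Man}\cite{Joh}. Combs with handle in the divisor appear in \cite{Gat}, and lifting maps from a special fiber is the method of \cite{NS}. Construction \ref{con:Y} is a concrete form of the map $X\to[\mathbb{A}^1/\Gm]$ used in \cite{AW}.
\end{remintro}

\section{Reflexive polygons and wall structures}
\label{S:walls}

We recall the setting of \cite{Gra2}, which comes from \cite{CPS} and \cite{Gra1}, \S1. Let $M=\mathbb{Z}^2$ and let $\sigma_0\subset M_{\mathbb{R}}$ be a reflexive polygon. The cones over its faces define a toric surface $X^0$ with torus $\TT=M\otimes\CC^*$. The toric boundary $D^0$ is an ample anticanonical Cartier divisor. The toric degeneration of $(X,D)$ is built from a polygon $\sigma_0$ for which $(X,D)$ is a smoothing of $(X^0,D^0)$. This means that there is a flat projective family with a relative Cartier divisor,
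\begin{equation}
\label{eq:family}
(\mathcal{X},\mathcal{D})\longrightarrow S,
\end{equation}
over a smooth connected curve, such that one fiber is $(X^0,D^0)$ and the general fibers are smooth deformations of $(X,D)$. Any such $\sigma_0$ is allowed.

We write the edges of $\sigma_0$ as $[v,v+\ell e]$ with $e\in M$ primitive. The Laurent polynomial with binomial edge coefficients (compare \cite{ACC}) is
\[ W=\sum_{w\in\partial\sigma_0\cap M}c_wz^w,\qquad c_{v+je}=\binom{\ell}{j}. \]

The complex $B$ is obtained by attaching the cylinder $\partial\sigma_0\times\mathbb{R}_{\geq0}$ to $\sigma_0$. Its unbounded maximal cells are the vertical half-strips over the edges of $\sigma_0$, and $\mout$ is the upward unit vector. The polarization $\varphi$ is the height function, equal to $0$ on $\sigma_0$. Near the unbounded edge over a vertex $v$ the affine chart is $(u,h)\mapsto u+hv$. In these charts $\varphi$ is convex and bends along every edge of $B$. The edge $[v,v+\ell e]$ contains $\ell$ simple affine singularities, which may coincide. At a point of this edge separated from $v$ by $j$ of them, $\mout$ is identified with $v+je$.

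An exponent is a pair $m=(\bar m,h)$ of an integral tangent vector and an integer. We call $-\bar m$ its \emph{velocity} and $d\varphi(-\bar m)$ its \emph{climb}. The $t$-order of $z^m$ is $h$ plus the climb.

Each singularity emits two \emph{initial walls} along its edge, one in each direction. Their functions are $1+z^{(\bar m,0)}$, where $-\bar m$ is the primitive direction of propagation. Walls continue in straight lines, and where they meet, scattering adds outgoing walls. The exponents of an added wall are sums of exponents of incoming walls, and it propagates in the direction of their velocity. Modulo $t^{k+1}$ this gives a finite consistent wall structure $\mathscr{S}_k$. We fix $k\geq1$ and work over $A_k=\CC[t]/(t^{k+1})$.

\begin{defi}
A \emph{broken line} of weight $q\geq1$ is a piecewise affine path $(-\infty,0]\to B$ that avoids singularities and joints and carries on each segment a monomial $az^m\neq0$. The velocity of the segment is $-\bar m\neq0$. The first monomial is $z^{(q\mout,q)}=x^{-q}$. At a wall with function $f$ and primitive normal $n$, the monomial $az^m$ is replaced by a term of $az^mf^{|\langle n,\bar m\rangle|}$. For general $P\in B$ let $\vartheta_q(P)$ be the sum of the last monomials of the broken lines of weight $q$ ending at $P$. Put $\vartheta_0=1$.
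\end{defi}

The following is a combinatorial consequence of consistency.

\begin{prop}[\cite{GHS}, Theorem 3.24, with \cite{CPS}, \S4]
\label{prop:GHS}
There are $\alpha_{p,q}^r\in A_k$, independent of $P$ and zero for large $r$, such that $\vartheta_p(P)\vartheta_q(P)=\sum_{r\geq0}\alpha_{p,q}^r\vartheta_r(P)$ for all general $P\in B$.
\end{prop}

\section{Broken lines}
\label{S:broken}

The facts in this section are known, see \cite{CPS}, \cite{Gra1}, Lemma 5.14, and \cite{GRZ}, Proposition 3.5. We include the proofs.

\begin{lem}
\label{lem:climb}
The only wall segments contained in $\sigma_0$ are the initial ones on its boundary. Outside $\sigma_0$ all exponents of walls have $h=0$ and positive climb.
\end{lem}

\begin{proof}
We use induction along the scattering procedure. The condition $h=0$ is preserved by sums. Suppose a wall is added or continued at some point, with velocity $w=\sum w_i$ a sum of incoming velocities. Let $\varphi'$ be the directional derivative of $\varphi$ at this point. If the point is outside $\sigma_0$, then $\varphi'(-w_i)<0$ by induction, and convexity gives
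\[ \varphi'(w)\geq-\varphi'(-w)\geq-\textstyle\sum\varphi'(-w_i)>0. \]
Climbing walls never return to $\sigma_0$. So in $\sigma_0$ only initial walls scatter, and only at the vertices. There $-w$ lies in the strictly convex tangent cone of $\sigma_0$, so $w$ points out of $\sigma_0$ and $\varphi'(w)>0$.
\end{proof}

Hence a broken line of weight $q$ has $h=q$ throughout, and its climb never decreases. The climb increases by at least $1$ at each bend outside $\sigma_0$ and at each crossing of an unbounded edge.

\begin{prop}
\label{prop:broken}
Let $P$ be general with $\varphi(P)$ sufficiently large. Then $\vartheta_q(P)\in x^{-q}+xA_k[x]$ for all $q\geq1$, and
\[ [x^0]\,\vartheta_1(P)^d=t^d\CT(W^d)\qquad\text{for all }d\geq1. \]
Here $[x^p]$ denotes the coefficient of $x^p$, and $\CT$ the constant term.
\end{prop}

\begin{proof}
Above some height $H$ all walls of $\mathscr{S}_k$ are vertical, because $\mathscr{S}_k$ is finite and non-vertical segments in a half-strip are bounded. Let $L$ be the lattice perimeter of $\sigma_0$ and assume $\varphi(P)>H+k(k+1)L$. Consider a broken line ending at $P$ during the last time interval that it spends above $H$. Its horizontal velocity is a constant integer on this interval. If it is nonzero, the line crosses an unbounded edge at least once in time $L$. Each crossing raises the $t$-order, so the interval has length at most $(k+1)L$. The climb is at most $k$, so the line cannot reach $P$ from height $H$. Thus it is vertical on the whole interval. If it descends, it is the unique unbent line and contributes $x^{-q}$. If it ascends, it contributes a multiple of a positive power of $x$. This proves the first claim.

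Next let $P_0$ be a general point close to $0\in\sigma_0$. A broken line of weight $1$ starts with climb $-1$. To reach $P_0$ it must descend to an edge $[v,v+\ell e]$ without bending and then stay in $\sigma_0$. At the edge its monomial becomes a term of
\[ tz^{v+je}(1+z^{-e})^j(1+z^e)^{\ell-j}=tz^v(1+z^e)^\ell, \]
where $j$ is as in \S\ref{S:walls}. Conversely, for $w\in\partial\sigma_0\cap M$ the ray $P_0+\mathbb{R}_{\geq0}w$ leaves $\sigma_0$ through an edge containing $w$. So exactly one broken line ends with exponent $(w,1)$, and $\vartheta_1(P_0)=tW$.

By Proposition \ref{prop:GHS} we have $\vartheta_1^d=\sum_r\gamma_r\vartheta_r$ with the same $\gamma_r\in A_k$ at $P$ and at $P_0$. For $r>0$ no term of $\vartheta_r$ has $\bar m=0$. So both constant terms equal $\gamma_0$.
\end{proof}

\section{Rational curves and their limits}
\label{S:curves}

Fix a countable algebraically closed field $\Bbbk\subset\CC$ over which $(X,D)$ and all line bundles on $X$ are defined. By a \emph{generic point} we mean a point of $D(\CC)\setminus D(\Bbbk)$. The next standard observation is the only use of the genus of $D$.

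\begin{lem}
\label{lem:abel}
A nonconstant map $f:\PP^1\to X$ does not factor through $D$. If one point of $\PP^1$ maps to a generic point, then so does a second one.
\end{lem}

\begin{proof}
The first claim holds because $D$ has genus one. The divisor $f_*f^*D$ on $D$ represents the restriction of a line bundle on $X$. If only one point of $\PP^1$ had generic image $Q$, then $\cO_D(mQ)$ would be defined over $\Bbbk$ for some $m>0$. This is impossible, since $D\to\textup{Pic}^m(D)$, $Q\mapsto\cO_D(mQ)$, is a finite map defined over $\Bbbk$.
\end{proof}

\subsection{Tails}

Let $f:C\to X$ be a stable map of genus $0$ whose marked points $x_i$ have weights $q_i\geq0$. Let $c$ be a point of a component $E$. The \emph{tail} of $E$ at $c$ is the connected component of $\overline{C\setminus E}$ containing $c$. It is empty if $c$ is not a node. A marked point \emph{lies over} $c$ if it equals $c$ or lies on this tail. We call $f$ \emph{balanced} if, for every $E$ not mapped into $D$ and every $c\in E$,
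\begin{equation}
\label{eq:bal}
\ord_c(f|_E^*D)+\deg(\text{tail at }c)=\sum_{x_i\text{ over }c}q_i.
\end{equation}
Both terms on the left are nonnegative, as $D$ is ample. There are two sources of balanced maps.

\emph{Limits.} Let $f:\mathcal{C}\to X$ be a stable map over a discrete valuation ring whose generic fiber is smooth and satisfies $f^*D=\sum q_ix_i$. Then $f^*D-\sum q_ix_i$ is a Cartier divisor supported on the tails of $E$. Its part on the tail at $c$ is again Cartier. This part has degree $0$ on the generic fiber, hence on the special fiber, which is \eqref{eq:bal}. The same argument applies to maps to the family \eqref{eq:family}.

\emph{Stable log maps.} Here each branch at a special point has an integer slope. The slope at $x_i$ is the contact order $q_i$, and the two slopes at a node are opposite. On $E$ the divisor $f|_E^*D$ is the sum of the special points weighted by their slopes. On any component the slopes add up to the degree (\cite{GS}, Proposition 1.15). Summing over a tail gives \eqref{eq:bal}.

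\begin{lem}
\label{lem:tooth}
Let $f$ be balanced. Let $C'$ be a tail at a node $c$, or let $C'=C$ and let $c$ be a marked point. Suppose that $f(c)$ is a generic point and that $C'\setminus\{c\}$ contains at most one marked point. Then $C'$ is irreducible, it contains a marked point $x_i\neq c$, and $f|_{C'}^*D=mc+q_ix_i$ with $m>0$.
\end{lem}

\begin{proof}
We use induction on the number of components of $C'$. Let $E\subset C'$ be the component through $c$. If $E$ were contracted, it would have two special points besides $c$. One of them would carry a tail without marked points, contrary to the induction hypothesis. So $E$ is not contracted.

Let $c'\neq c$ be a point of $E$ with no marked point over it. By \eqref{eq:bal} it does not map to $D$, and its tail has degree $0$, hence is empty by stability. On the other hand, by Lemma \ref{lem:abel} some $c'\neq c$ maps to a generic point. So a marked point $x_i$ lies over this $c'$. If $c'$ were a node, its tail would have degree greater than $q_i$ by induction, contrary to \eqref{eq:bal}. Hence $c'=x_i$ and $C'=E$, and \eqref{eq:bal} gives the order at $x_i$.
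\end{proof}

\subsection{Free maps}

Write $T=T_X(-\log D)$. A map from a tree of rational curves to $X$ is \emph{free} if the pullback of $T$ is trivial on each component, and hence on the tree. Let $\mathcal{N}^\times$ be the normal bundle of $D$ without its zero section.

\begin{con}
\label{con:Y}
Let $G$ be an effective Cartier divisor on a scheme $\mathcal{C}$. Let $Y(G)\to\mathcal{C}$ be the scheme of triples $(c,Q,\iota)$ with $c\in\mathcal{C}$, $Q\in X$ and $\iota:\cO(D)_Q\to\cO(G)_c$ an isomorphism of fibers that matches the canonical sections. In terms of local equations $y$ of $D$ and $g$ of $G$,
\[ Y(G)=\{(c,Q,\lambda)\in\mathcal{C}\times X\times\Gm \mid y(Q)=\lambda g(c)\}. \]
The sections of $Y(G)$ are the maps $f:\mathcal{C}\to X$ with $f^*D=G$. The fiber over $c$ is $X\setminus D$ if $c\notin G$ and is isomorphic to $\mathcal{N}^\times$ if $c\in G$. Since $D$ is smooth, $Y(G)$ is smooth over $\mathcal{C}$. The rule $d\log y\mapsto d\log\lambda$ identifies its relative tangent bundle with the pullback of $T$.
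\end{con}

\begin{lem}
\label{lem:lift}
Let $\mathcal{C}$ be a nodal curve of genus $0$ over a complete noetherian local $\CC$-algebra with residue field $\CC$, with a marked point $x_0$ and an effective Cartier divisor $G$. Let $s$ be a section of $Y(G)$ over the special fiber $C$ whose map to $X$ is free. Then any lift of $x_0$ to $Y(G)$ that agrees with $s$ on $C$ is the value at $x_0$ of a unique section over $\mathcal{C}$ extending $s$.
\end{lem}

\begin{proof}
At each infinitesimal step, the obstruction and the ambiguity lie in $H^1$ and $H^0$ of $s^*T(-x_0)\cong\cO_C(-x_0)^2$. Both groups vanish. The formal section is algebraic by Grothendieck's existence theorem.
\end{proof}

Let $\zeta$ be the coordinate on $\PP^1$. Put $\zeta_0=\infty$ and $\zeta_i=i$ for $i\geq1$, with local coordinates $u_0=1/\zeta$ and $u_i=\zeta-\zeta_i$. Fix weights $q_0=p\geq0$ and $q_1,\ldots,q_n\geq1$. The maps $f:\PP^1\to X$ with $f^*D=\sum_{i=0}^nq_i\zeta_i$ form a scheme $\mathcal{H}$ of finite type. View them as sections of $Y(\sum q_i\zeta_i)$ and evaluate in the fiber $Y_\infty$ over $\infty$:
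\[ \ev_\infty:\mathcal{H}\to Y_\infty,\qquad f\mapsto\Bigl(f(\infty),\ \frac{y\circ f}{u_0^p}(\infty)\Bigr). \]
The surface $Y_\infty$ is $X\setminus D$ for $p=0$ and $\mathcal{N}^\times$ for $p>0$.

By Lemma \ref{lem:lift}, $\ev_\infty$ is \'etale at free maps. If $f$ is not free, then $f^*T\cong\cO(a)\oplus\cO(-a)$ with $a>0$, because $\det T$ is trivial. The differential of $\ev_\infty$ at $f$ is the evaluation $H^0(f^*T)\to(f^*T)_\infty$, so it has rank $1$. By generic smoothness the image of the non-free maps is not dense. Hence there is a dense open $V\subset Y_\infty$, defined over $\Bbbk$, over which all maps are free and $\ev_\infty$ is finite \'etale.

\begin{defi}
The \emph{naive count} $\nu_p(q_1,\ldots,q_n)\geq0$ is the degree of $\ev_\infty$ over $V$.
\end{defi}

\begin{prop}
\label{prop:enum}
Let $n=1$ and $p,q\geq1$. Every point of $\mathcal{N}^\times$ over a generic point has exactly $\nu_p(q)$ preimages in $\mathcal{H}$, all of them free. Moreover $\nu_p(q)=pN_{p,q}$.
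\end{prop}

\begin{proof}
The group $\Gm$ of automorphisms of $(\PP^1,\zeta_0,\zeta_1)$ acts on $\mathcal{H}$. The map $\ev_\infty$ is equivariant for the action with weight $\pm p$ on the fibers of $\mathcal{N}^\times\to D$. The fiber over a generic point $Q$ is one orbit and meets $V$. This gives the first claim.

By Lemma \ref{lem:tooth} and \eqref{eq:bal}, every stable log map in $\ev^{-1}(Q)\subset\mathscr{M}_{p,q}$ comes from some $f\in\mathcal{H}$. Near such a map the basic log structure is trivial and $\mathscr{M}_{p,q}=[\mathcal{H}/\Gm]$. Since $f$ is free, the obstruction space $H^1(f^*T)$ vanishes and $\ev$ is \'etale at $f$. Hence $N_{p,q}=\sum1/|\textup{Aut}(f)|$, summed over the $\Gm$-orbits with $f(\infty)=Q$. Each orbit contains $p/|\textup{Aut}(f)|$ maps with a given value of $\ev_\infty$.
\end{proof}

\section{Evaluation of naive counts}
\label{S:counts}

Define $\Theta_0=1$ and, for $q\geq1$,
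\[ \Theta_q=x^{-q}+\sum_{p\geq1}\nu_p(q)x^p=x^{-q}+\sum_{p\geq1}pN_{p,q}x^p. \]
We compute naive counts by two specializations, one in each subsection:
\begin{enumerate}
\item moving the prescribed point to the boundary of $Y_\infty$ expresses them through the $\Theta_q$;
\item moving $(X,D)$ to $(X^0,D^0)$ expresses $\nu_0(1,\ldots,1)$ through $W$.
\end{enumerate}
In both cases $n\geq2$. So the stable limit of a family of maps from $(\PP^1,\zeta_0,\ldots,\zeta_n)$ has a \emph{main component} $C_0=\PP^1$ such that the marked point $x_i$ lies over $\zeta_i\in C_0$. On any other component the marked points lie over at most two points.

\subsection{Combs}

\begin{thm}
\label{thm:comb}
Let $n\geq2$ and $\Pi=\Theta_{q_1}\cdots\Theta_{q_n}$. Then
\begin{align}
\nu_p(q_1,\ldots,q_n)&=[x^p]\,\Pi &&\text{for }p\geq0, \label{eq:zero}\\
\nu_p(q_1,\ldots,q_n)&=\sum_{m\geq1}\nu_p(m)\,[x^{-m}]\,\Pi &&\text{for }p\geq1. \label{eq:infty}
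\end{align}
\end{thm}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\draw[very thick] (0,0) -- (4.6,0) node[right]{$C_0$};
\fill (0.5,0) circle (2pt) node[below]{$x_0$};
\draw (1.7,-0.3) -- (1.7,1.6);
\fill (1.7,1.25) circle (2pt) node[right]{$x_1$};
\draw (1.7,0.25) node[right]{\scriptsize$m_1$};
\fill (2.8,0) circle (2pt) node[below]{$x_2$};
\draw (3.8,-0.3) -- (3.8,1.6);
\fill (3.8,1.25) circle (2pt) node[right]{$x_3$};
\draw (3.8,0.25) node[right]{\scriptsize$m_3$};
\begin{scope}[xshift=7.2cm]
\draw[very thick] (0,0) -- (4.6,0) node[right]{$C_0$};
\draw (0.5,-0.3) -- (0.5,1.6);
\fill (0.5,1.25) circle (2pt) node[right]{$x_0$};
\draw (0.5,0.25) node[right]{\scriptsize$m_0$};
\fill (1.7,0) circle (2pt) node[below]{$x_1$};
\fill (2.8,0) circle (2pt) node[below]{$x_2$};
\draw (3.8,-0.3) -- (3.8,1.6);
\fill (3.8,1.25) circle (2pt) node[right]{$x_3$};
\draw (3.8,0.25) node[right]{\scriptsize$m_3$};
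\end{scope}
\end{tikzpicture}
\caption{Limits contributing to \eqref{eq:zero} (left) and to \eqref{eq:infty} (right). The component $C_0$ is contracted to a point of $D$.}
\label{fig:comb}
\end{figure}

\begin{proof}
Let $R=\bigcup_r\CC\llbracket\epsilon^{1/r}\rrbracket$ and let $K$ be its fraction field, which is algebraically closed. Each object below is defined over some $\CC\llbracket\epsilon^{1/r}\rrbracket$. Fix a generic point $Q$ and a local equation $y$ of $D$ at $Q$. If $p>0$, put $\tilde Q=Q$. If $p=0$, choose $\tilde Q\in X(R)$ specializing to $Q$ with $y(\tilde Q)=\epsilon$. Put $\lambda=\epsilon$ to prove \eqref{eq:zero} and $\lambda=\epsilon^{-1}$ to prove \eqref{eq:infty}.

The point $(\tilde Q,\lambda)\in Y_\infty(K)$ lies on no curve defined over $\Bbbk$. Indeed, for $p>0$ such a curve would have the fiber over $Q$ as a component, and for $p=0$ its closure would meet $D$ in $Q$. So the point lies in $V$, and $\nu_p(q_1,\ldots,q_n)$ is the number of $f\in\mathcal{H}(K)$ with
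\begin{equation}
\label{eq:cond}
\ev_\infty(f)=(\tilde Q,\lambda).
\end{equation}
Extend such an $f$ to a stable map $f:\mathcal{C}\to X$ over $R$, with special fiber $C$.

\emph{Step 1: the limit is a comb.} On $C$ we have $f(x_0)=Q$. Follow the chain of components leading from $x_0$ to $C_0$. By \eqref{eq:bal}, a nonconstant component before $C_0$ can meet $D$ only where the chain enters and leaves it. By Lemma \ref{lem:abel}, if the first of these points maps to a generic point, so does the second. Hence $\zeta_0\in C_0$ maps to a generic point.

Suppose $C_0$ is not contracted. A tail at $\zeta_0$ would have degree greater than $p$ by Lemma \ref{lem:tooth}, contrary to \eqref{eq:bal}. So $x_0\in C_0$, and $u_0^p$ is a local equation of $f^*D$ near $x_0$ on $\mathcal{C}$. This makes $\lambda$ a unit of $R$, which it is not.

Thus $C_0$ is contracted to a generic point, and Lemma \ref{lem:tooth} applies to all its tails. They are irreducible \emph{teeth} $E_i\ni x_i$, attached at $\zeta_i$ for $i$ in some subset $I\subset\{0,\ldots,n\}$, see Figure \ref{fig:comb}. The tooth $E_i$ meets $D$ with order $q_i$ at $x_i$, with some order $m_i>0$ at the node, and nowhere else. Put $m_i=-q_i$ for $i\notin I$. The degrees $m_i+q_i$ of the teeth add up to $\sum_{i=0}^n q_i$, so
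\begin{equation}
\label{eq:type}
m_0+\cdots+m_n=0,\qquad m_i\in\{-q_i\}\cup\mathbb{Z}_{>0}.
\end{equation}
We call $(m_0,\ldots,m_n)$ the \emph{type} of $f$.

\emph{Step 2: the type determines $\mathcal{C}$ and $f^*D$.} The curve $\mathcal{C}$ is the blow-up of $\PP^1_R$ in the ideals $(u_i,\tau_i)$, $i\in I$, where each $\tau_i$ is a positive rational power of $\epsilon$. Near the node on $E_i$ it is given by $u_iu_i'=\tau_i$, with $u_i'$ vanishing on $C_0$. Only $C_0$ is mapped into $D$, so $G=f^*D$ is the sum of $\sum q_ix_i$ and a multiple of $C_0$. Let $\epsilon^\delta$ be the equation of this multiple at a general point of $C_0$. At the node it is Cartier and meets $E_i$ with order $m_i$, so its equation there is $(u_i')^{m_i}$. Hence
\[ \tau_i=\epsilon^{\delta/m_i}. \]
A local equation of $G$ at $x_0$ is $\mu u_0^p$, where $\mu=\epsilon^\delta$ if $0\notin I$ and $\mu=\tau_0^{-p}$ if $0\in I$. By \eqref{eq:cond} the unit $(y\circ f)/(\mu u_0^p)$ has the value $\lambda/\mu$ at $x_0$. So $\mu=\lambda$, that is,
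\begin{equation}
\label{eq:delta}
m_0=-p,\ \ \delta=1\quad\text{if }\lambda=\epsilon,\qquad\qquad m_0>0,\ \ \delta=m_0/p\quad\text{if }\lambda=\epsilon^{-1}.
\end{equation}

Conversely, given integers $m_i$ satisfying \eqref{eq:type} and \eqref{eq:delta}, put $I=\{i\mid m_i>0\}$. The formulas above define a curve $\mathcal{C}$ with a Cartier divisor $G$, of degree $-\sum m_i=0$ on $C_0$. Every section of $Y(G)$ is a stable map with these $m_i$. Therefore the solutions of \eqref{eq:cond} of this type are in bijection with the sections of $Y(G)$ that take the value $(\tilde Q,1)$ at $x_0$, with respect to the local equations $y$ and $\mu u_0^p$.

\emph{Step 3: counting sections.} We count the sections over $C$ with the prescribed value at $x_0$, one component at a time. If $0\in I$, there are $\nu_p(m_0)$ choices on $E_0$ by Proposition \ref{prop:enum}. Each sends the node to a generic point, by Lemma \ref{lem:abel}. Next, $C_0$ lies in $G$ and $\cO(G)|_{C_0}$ is trivial, so $Y(G)|_{C_0}\cong C_0\times\mathcal{N}^\times$. All maps $\PP^1\to\mathcal{N}^\times$ are constant, so the value at $\zeta_0$ extends uniquely over $C_0$. This prescribes a value over a generic point at the node of each remaining tooth $E_i$, and leaves $\nu_{m_i}(q_i)$ choices on $E_i$.

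All these sections are free by Proposition \ref{prop:enum}. By Lemma \ref{lem:lift} each extends uniquely to $\mathcal{C}$ with the value $(\tilde Q,1)$ at $x_0$. So the number of solutions of the given type is
\[ \prod_{i=1}^n[x^{m_i}]\,\Theta_{q_i}\quad\text{if }\lambda=\epsilon,\qquad\qquad \nu_p(m_0)\prod_{i=1}^n[x^{m_i}]\,\Theta_{q_i}\quad\text{if }\lambda=\epsilon^{-1}. \]
Summing over all types, for which $m_1+\cdots+m_n=-m_0$, gives \eqref{eq:zero} and \eqref{eq:infty}.
\end{proof}

\subsection{The toric fiber}

\begin{thm}
\label{thm:toric}
For $d\geq2$ we have $[x^0]\,\Theta_1^d=\CT(W^d)$.
\end{thm}

\begin{proof}
The $N_{p,q}$ are deformation invariant (\cite{MR}, Appendix A). So by \eqref{eq:zero} the left side is the count $\nu_0(1,\ldots,1)$, with $n=d$, for a general fiber of \eqref{eq:family}.

Now let $R=\CC\llbracket\epsilon\rrbracket$. The family is smooth at $1\in\TT\subset X^0$. Choose an arc $\tilde Q:\Spec R\to\mathcal{X}$ centered at $1$ whose three local coordinates are algebraically independent, so that its image is Zariski dense. Pull back the family along $\Spec R\to S$. Let $\mathcal{Z}$ be the $R$-scheme of maps $f$ from $\PP^1$ to this family with
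\[ f^*\mathcal{D}=\zeta_1+\cdots+\zeta_d,\qquad f(\infty)=\tilde Q. \]
By the choice of $\tilde Q$, the generic fiber of $\mathcal{Z}$ has length $\nu_0(1,\ldots,1)$. We show that $\mathcal{Z}$ is finite and flat over $R$, with special fiber $\mathcal{Z}_0$ of length $\CT(W^d)$.

\emph{Step 1: every point of the generic fiber specializes to $\mathcal{Z}_0$.} Let $f:C\to X^0$ be its stable limit. It is balanced and $f(x_0)=1$. All maps $\mathbb{A}^1\to\TT$ are constant, so a nonconstant component meeting $\TT$ has at least two points mapping to $D^0$.

Let $E$ be a nonconstant component that contains $x_0$ or is joined to it by contracted components. Then $x_0$ lies over a point of $E$ mapping to $1$. By \eqref{eq:bal} there are also marked points over two points of $E$ mapping to $D^0$. Hence $E=C_0$. A tail of $C_0$ has at most one marked point, so it has positive degree by stability. By \eqref{eq:bal} its degree is $1$ and its node maps to $\TT$. Its nonconstant component then meets $\TT$ but has only one point mapping to $D^0$, which is impossible. So $C=C_0$ and $f\in\mathcal{Z}_0$.

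\emph{Step 2: the special fiber.} Let $f\in\mathcal{Z}_0(A)$ for a local Artin $\CC$-algebra $A$ with residue field $\CC$. Away from $\zeta_1,\ldots,\zeta_d$ it maps to $\TT$. On the closed fiber, the orders of the characters of $\TT$ at $\zeta_i$ define a vector $w_i\in M$. We have $\sum w_i=0$, since principal divisors have degree $0$. We have $w_i\in\partial\sigma_0$, since $f^*D^0$ has order $1$ at $\zeta_i$.

Write $w_i=v+je$ on an edge $[v,v+\ell e]$. The corresponding chart of $X^0$ is $\{ab=y^\ell\}$, where the characters $y,a$ form the basis dual to $v,e$, and $D^0=\{y=0\}$. Near $\zeta_i$ the function $f^*y$ is a unit times $u_i$. By Weierstrass preparation, $f^*a$ and $f^*b$ are units times unique monic polynomials $a_i,b_i\in A[u_i]$ of degrees $j$ and $\ell-j$, and
\begin{equation}
\label{eq:fact}
a_ib_i=u_i^\ell.
\end{equation}
Any such factorization defines a map $f_i=(a_i,b_i,u_i)$ from $\mathbb{A}^1_A$ to the chart. It sends the complement of $\zeta_i$ to $\TT$, and $\zeta^{-w_i}f_i$ has the value $1$ at $\infty$. So the product $f_1\cdots f_d$, taken in $\TT$, extends to a point of $\mathcal{Z}_0(A)$. If the factorizations come from $f$, then $f/(f_1\cdots f_d)$ extends to a map $\PP^1_A\to\TT$ with value $1$ at $\infty$, and so $f=f_1\cdots f_d$.

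Thus $\mathcal{Z}_0$ is a disjoint union, over the tuples $(w_1,\ldots,w_d)$ in $\partial\sigma_0\cap M$ with sum zero, of products of the schemes of factorizations \eqref{eq:fact}. Such a scheme is a fiber of the multiplication map $\mathbb{A}^j\times\mathbb{A}^{\ell-j}\to\mathbb{A}^\ell$ of monic polynomials. This is a finite map of smooth varieties of the same dimension, hence flat, and its degree is $\binom{\ell}{j}=c_{w_i}$. So $\mathcal{Z}_0$ has length $\sum c_{w_1}\cdots c_{w_d}=\CT(W^d)$.

\emph{Step 3: flatness.} Let $f\in\mathcal{Z}_0(\CC)$. The surface $X^0$ is a local complete intersection and $f$ meets its smooth locus. So the conormal sequence of a projective embedding of $X^0$ stays exact on the left after pullback by $f$. It follows that the cotangent complex of $X^0$ pulls back to the sheaf $f^*\Omega_{X^0}$, of rank $2$ and degree $-d$. By Riemann-Roch the numbers $h^i=\dim\textup{Ext}^i(f^*\Omega_{X^0},\cO_{\PP^1})$ satisfy $h^0-h^1=d+2$.

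These Ext groups are the tangent space and an obstruction space for deformations of $f$. So the completed local ring at $f$ of the $R$-scheme of all maps from $\PP^1$ to the family is a power series ring over $R$ in $h^0$ variables modulo $h^1$ equations (\cite{Ill}, III.2.2, and \cite{Kol}, I.2). The conditions $f(\zeta_i)\in\mathcal{D}$ and $f(\infty)=\tilde Q$ cut out $\mathcal{Z}$ by $d+2$ further equations. There are now as many equations as variables, and $\mathcal{Z}_0$ is finite. Hence the equations together with $\epsilon$ form a regular sequence, and $\mathcal{Z}$ is flat at $f$.

Since $R$ is complete and $\mathcal{Z}_0$ is finite, $\mathcal{Z}$ is the disjoint union of a finite $R$-scheme and a scheme with empty special fiber. The latter is empty by Step 1. So the two fibers of $\mathcal{Z}$ have the same length.
\end{proof}

\section{Theta functions}
\label{S:theta}

It remains to compare the two sides. The next lemma rests on the classical characterization of Faber polynomials.

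\begin{lem}
\label{lem:faber}
Let $A$ be a $\mathbb{Q}$-algebra. Let $F_0=1$ and $F_q\in x^{-q}+xA\llbracket x\rrbracket$, $q\geq1$, be series whose $A$-span is closed under multiplication. Then the elements $[x^0]F_1^d$, $d\geq2$, determine all $F_q$.
\end{lem}

\begin{proof}
Write $F_1=x^{-1}+\sum_{p\geq1}b_px^p$. Then $[x^0]F_1^{p+1}$ equals $(p+1)b_p$ plus a polynomial in $b_1,\ldots,b_{p-1}$. This determines $F_1$. Since $F_1^q$ lies in the span, comparing nonpositive powers of $x$ gives
\[ F_q=F_1^q-\sum_{r=0}^{q-1}\bigl([x^{-r}]F_1^q\bigr)F_r. \]
By induction this determines $F_q$, as a polynomial in $F_1$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:main2}]
For $p,q\geq1$ we have
\begin{equation}
\label{eq:product}
\Theta_p\Theta_q=\sum_{r=0}^{p+q}\bigl([x^{-r}]\,\Theta_p\Theta_q\bigr)\Theta_r.
\end{equation}
The coefficients of nonpositive powers of $x$ agree by the shape of the $\Theta_r$. Those of positive powers agree because the right sides of \eqref{eq:zero} and \eqref{eq:infty} are equal. Hence the series
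\[ t^q\Theta_q(tx)=x^{-q}+\sum_{p\geq1}pN_{p,q}t^{p+q}x^p \]
satisfy the hypothesis of Lemma \ref{lem:faber} over $A_k$. By Propositions \ref{prop:GHS} and \ref{prop:broken}, so do the $\vartheta_q(P)$ when $\varphi(P)$ is large. For both sequences $[x^0]F_1^d=t^d\CT(W^d)$, by Theorem \ref{thm:toric} and Proposition \ref{prop:broken}. So they coincide, which is Theorem \ref{thm:main}.

The coefficient of $\Theta_r$ in \eqref{eq:product} is $1$ for $r=p+q$. Otherwise it is $(p-r)N_{p-r,q}+(q-r)N_{q-r,p}$, which vanishes for $r\geq\max\{p,q\}$. The $\vartheta_r(P)$ are linearly independent, so this gives the structure constants in Theorem \ref{thm:main2}. Finally, by the proof of Lemma \ref{lem:faber}, the relations \eqref{eq:product} express $\Theta_q$ as a polynomial in $\Theta_1$ that is determined by $\Theta_1$. In particular $\Theta_q\,d\Theta_1$ is exact, so its residue $q^2N_{q,1}-N_{1,q}$ vanishes, an identity known from \cite{CC}\cite{GRZ}. Thus the $N_{1,q}$ determine $\Theta_1$, and with it all $N_{p,q}$.
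\end{proof}

\section{Example calculations}

\begin{expl}
For $X=\PP^2$ we have $W=z_1+z_2+(z_1z_2)^{-1}$, with $\CT(W^3)=6$ and $\CT(W^6)=90$. Up to terms coming from curves of degree at least $9$, Lemma \ref{lem:faber} gives
\begin{gather*}
\Theta_1=x^{-1}+2x^2+5x^5,\qquad \Theta_2=x^{-2}+4x+14x^4,\\
\Theta_3=x^{-3}+27x^3,\qquad \Theta_4=x^{-4}+28x^2,\qquad \Theta_5=x^{-5}+25x.
\end{gather*}
So $N_{1,5},N_{2,4},N_{3,3},N_{4,2},N_{5,1}$ are $25,14,9,\tfrac72,1$. These are the values found by listing broken lines in \cite{Gra2}, \S7.
\end{expl}

\begin{expl}
For a cubic surface, $X^0$ has three $A_2$ singularities and $W=(1+z_1+z_2)^3/(z_1z_2)-6$. From $\CT(W^2)=54$ we get $N_{1,1}=27$. Indeed, each of the $27$ pencils of conics has one member through a general point of $D$.
\end{expl}

\end{document}
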